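\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Isom}{Isom}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[lemma]{Question}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title[Linear and degree-free bounds for isogenies]{Linear and degree-free bounds for isogenies of prime degree with supersingular signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

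\begin{document}

\begin{abstract}
Suppose that an elliptic curve over a number field $k$ of degree $d$ has a $k$-rational isogeny whose degree is a prime $p$ unramified in $k$. Under a condition on the trace of the signature of the isogeny, Banwait and Derickx bounded $p$ doubly exponentially in $d$. For $p>23$ and signatures with entries in $\{4,6,8\}$, we prove that the trace is congruent to $6d$ modulo $p-1$. Hence either the trace equals $6d$ or $p\le 2d+1$, and for some families of signatures $p$ is bounded independently of $d$. For large $p$ we also allow a bounded number of entries equal to $0$.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Mazur \cite{Maz}, no elliptic curve over $\Q$ has a rational isogeny of prime degree $p>163$. Over a number field $k$ of degree $d$ one would like a bound depending only on $d$, as Merel \cite{Mer} obtained for torsion points. Complex multiplication shows that some hypothesis is needed.

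Banwait and Derickx \cite{BD} impose one on the \textbf{signature} $\eps\in\{0,4,6,8,12\}^d$, which records how the inertia groups above $p$ act on the kernel of the isogeny. Write $\Tr\eps$ for the sum of its entries. Their main theorem \cite[Theorem 1.2]{BD} gives
\[ p\le (2^{\Tr\eps}+2^{12d})^{2^d}\qquad\text{if }\Tr\eps\not\equiv0\pmod 6, \]
and a similar bound if $\Tr\eps\in\{0,12d\}$. Traces congruent to $6$ modulo $12$ are bounded there under GRH, and the other multiples of $12$ are not treated.

The isogenies supplied by complex multiplication at split primes have trace $6d$. This suggests the following question.

\begin{question}\label{q:linear}
Is there an absolute constant $C$ such that $p\le Cd$ whenever $\Tr\eps\ne6d$?
\end{question}

One cannot ask for slower growth. A curve over $\Q$ with multiplicative reduction at $p$ and surjective mod $p$ representation acquires a $p$-isogeny of trace $12$ over a field of degree $p+1$.

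We answer Question \ref{q:linear} for the \textbf{supersingular signatures}, by which we mean those in $\{4,6,8\}^d$, and for some neighbouring ones. Let $n_a$ be the number of entries of $\eps$ equal to $a$, and put
\[ B_\eps:=2(n_4-n_8),\qquad\text{so that}\qquad \Tr\eps=6d-B_\eps-6(n_0-n_{12}). \]
In particular $B_\eps\neq0$ whenever $\Tr\eps\not\equiv0\pmod6$.

\begin{theorem}\label{thm:main}
Let $k$ be a number field of any degree $d$, let $p>23$ be a prime unramified in $k$, and let $E/k$ be an elliptic curve with a $k$-rational $p$-isogeny of signature $\eps$.
\begin{enumerate}
\item[(a)] If $E$ has potentially good ordinary reduction at no prime above $p$, then $p-1$ divides $B_\eps$. In particular, if $\eps\in\{4,6,8\}^d$, then
\[ \Tr\eps\equiv 6d\pmod{p-1}. \]
\item[(b)] For each $r\geq 1$ there is an effectively computable constant $C(r)\geq 23$, depending only on $r$, with the following property. If one of $n_0,n_{12}$ is zero, the other is at most $r$, and $p>C(r)$, then $p-1$ divides $B_\eps$.
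\end{enumerate}
\end{theorem}

\begin{corollary}
If $n_4\ne n_8$, then in both cases $p\le 2|n_4-n_8|+1\le 2d+1$.
\end{corollary}

\begin{remark}
\begin{enumerate}
\item The results are unconditional, and $E$ may have complex multiplication.
\item In the construction of signatures in \cite[\S2.5]{BD}, a ramified prime always contributes an entry $0$ or $12$. For supersingular signatures so constructed, $p$ is therefore automatically unramified.
\item A lower bound on $p$ is necessary, since the $17$-isogenies over $\Q$ have signatures $(4)$ and $(8)$.
\end{enumerate}
\end{remark}

Table \ref{tab:compare} gives some examples. In its first and last rows the new bound holds over all number fields at once.

\begin{table}[ht]
\begin{tabular}{|c|c|c|}
\hline
Signature & Bound in \cite{BD} & Theorem \ref{thm:main}\\
\hline
$(4,6,\dots,6)$ & doubly exponential in $d$ & $p\le23$\\
$(4,\dots,4)$, $3\nmid d$ & doubly exponential in $d$ & $p\le23$ or $p-1\mid 2d$\\
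$(4,\dots,4)$, $3\mid d$ & none & $p\le23$ or $p-1\mid 2d$\\
$(0,4,6,\dots,6)$ & doubly exponential in $d$ & $p\le C(1)$\\
\hline
\end{tabular}
\vspace{0.2cm}
\caption{Bounds on isogeny primes $p$ unramified in $k$.}\label{tab:compare}
\end{table}

\subsection*{Connection with other work}

Turcas \cite{Tur} has deduced from the Bombieri--Lang conjecture an ineffective bound on $p$ in terms of $d$ for all non-CM curves. He also reports \cite[\S1.4]{Tur} an announcement by Alp\"oge, without accompanying proofs, of that conjecture and of the bound $p\le 2^{2^{2^{20}}}d^4$. Theorem \ref{thm:main} concerns fewer signatures, but neither a linear bound nor a degree-free bound follows from those statements. Derickx and Stoll \cite[\S8]{DS} describe the points of $X_0(p)$ of degree below a constant multiple of the gonality, under a hypothesis on the Jacobian that we do not need.

Our starting point is an idea from Yap's recent proof of Merel's theorem \cite{Yap}. One applies Artin reciprocity to the ratio of the two characters occurring in $E[p]$, and to a rational function of $j(E)$ whose divisor consists of CM points at which $p$ is inert. Section \ref{sec:criterion} is a tame version of this for arbitrary signatures. The reductions of these CM points were used earlier by Parent \cite{Par} to study the winding quotient.

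The new step is to use all the discriminants $-3c^2$ with $c<p/3$ simultaneously. The norms of the corresponding singular moduli are factored by the method of Gross and Zagier \cite{GZ}. They acquire at most one new prime as $c$ increases by one, so the resulting relations can be solved by induction. Part (b) also uses a theorem of Charles \cite{Cha}.

\subsection*{Layout of the paper}

Section \ref{sec:background} collects facts on signatures and singular moduli, and Section \ref{sec:criterion} proves the reciprocity criterion. Parts (a) and (b) of Theorem \ref{thm:main} are proved in Sections \ref{sec:a} and \ref{sec:b}. Section \ref{sec:remain} says what is left open.

\section{Background}\label{sec:background}

\subsection{Isogeny characters and signatures}

Let $p\ge17$ be unramified in $k$. Let $E/k$ have a $k$-rational $p$-isogeny, put $j=j(E)$, and let $\lambda:G_k\to\F_p^\times$ be the character of the kernel. Write $\chi_p$ for the mod $p$ cyclotomic character. The following is standard; see \cite[\S5]{Maz} and \cite[\S3]{Dav}.

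\begin{proposition}\label{prop:local}
The character $\lambda^{12}$ is unramified outside $p$. On inertia at $\fp\mid p$ it equals $\chi_p^{a_\fp}$, where one of the following holds.
\begin{enumerate}
\item $a_\fp\in\{0,12\}$, and $E$ is potentially multiplicative or potentially ordinary at $\fp$.
\item $a_\fp\in\{4,8\}$, $j\equiv0\pmod\fp$ and $p\equiv2\pmod3$.
\item $a_\fp=6$, $j\equiv1728\pmod\fp$ and $p\equiv3\pmod4$.
\end{enumerate}
\end{proposition}

An embedding $\sigma:k\to\overline\Q_p$ determines a prime $\fp$, and we put $a_\sigma=a_\fp$. The signature is $\eps=(a_\sigma)_\sigma$. Let $j_\sigma\in\overline\F_p\cup\{\infty\}$ be the reduction of $\sigma(j)$.

We work with the character
\[ \mu:=\lambda^{12}\chi_p^{-6}=(\lambda^2/\chi_p)^6. \]
It is trivial at the infinite places and ramified only at the primes $\fp\mid p$ with $a_\fp\ne6$. We regard it as a character on the ideals coprime to those primes. If $\alpha\in k^\times$ is a unit at each of them, Artin reciprocity gives (compare \cite[Proposition 2.1]{BD})
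\begin{equation}\label{eq:artin}
\mu((\alpha))=\prod_{\sigma:\ a_\sigma\ne6}\overline{\sigma(\alpha)}^{\,a_\sigma-6},
\end{equation}
where the bar denotes reduction.

\begin{lemma}\label{lem:1728}
If $a_\fp=6$, then $v_\fp(j-1728)=1$.
\end{lemma}

\begin{proof}
Normalise $v(p)=1$. Over an extension of $k_\fp$ of ramification index at most $6$, the curve has a good model $y^2=x^3+Ax+B$, and $v(j-1728)=2v(B)$. Suppose that $v(B)\ge1$. As $p\equiv3\pmod4$, the Hasse invariant is divisible by $B$, so it vanishes modulo $p$. Every nonzero $p$-torsion point of the formal group then has valuation $1/(p^2-1)$. But a generator of the kernel of the isogeny is defined over a field of ramification index at most $6(p-1)<p^2-1$. This is a contradiction.
\end{proof}

\subsection{Norms of singular moduli}

Let $H_\Delta\in\Z[X]$ be the class polynomial of the imaginary quadratic order of discriminant $\Delta$, and let $h(\Delta)$ be its degree. We abbreviate $P_c:=H_{-3c^2}$, so that $P_1=X$. Let $E_0$ be the curve $y^2=x^3+1$, which has endomorphism ring $\Z[\omega]$. For $c\ge2$, each root of $P_c$ equals $j(E_0/C)$ for exactly three subgroups $C$ of order $c$, and these are cyclic. Let $\rho(n)$ be the number of ideals of $\Z[\omega]$ of norm $n$, with $\rho(n)=0$ for $n\le0$.

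We use \cite[Proposition 2.3]{GZ} in the following form. Let $A$ and $A'$ be elliptic curves with good reduction and distinct $j$-invariants over a complete discretely valued field of characteristic zero with algebraically closed residue field. Then
\begin{equation}\label{eq:GZ}
v\bigl(j(A)-j(A')\bigr)=\sum_{g\in\Isom(\bar A,\bar A')/\pm1}n(g),
\end{equation}
where $n(g)$ is the largest element $n$ of the value group such that $g$ lifts modulo the ideal $\{v\ge n\}$.

The next lemma is an instance of the computations of Gross and Zagier. We include the proof because our discriminants are not coprime.

\begin{lemma}\label{lem:norms}
Let $c\ge2$ and let $\ell$ be a prime.
\begin{enumerate}
\item If $\ell\equiv1\pmod3$, then $v_\ell(P_c(0))$ is $1$ if $c$ is a power of $\ell$, and $0$ otherwise.
\item If $\ell\equiv2\pmod3$ and $\ell>c$, then $v_\ell(P_c(0))=3\rho(3c-\ell)$.
\end{enumerate}
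\end{lemma}

\begin{proof}
(1) By Deuring's theorem, a root of $P_c$ reduces to an ordinary curve whose endomorphism ring has as conductor the prime-to-$\ell$ part of $c$. So it reduces to $0$ only if $c$ is a power of $\ell$. In that case there are $\varphi(c)/3$ roots, and their Serre--Tate parameters are primitive $c$-th roots of unity. By \eqref{eq:GZ} each root has valuation $3/\varphi(c)$.

(2) Work over the Witt vectors of $\overline\F_\ell$, where all subgroups of $E_0$ of order $c$ are constant. For a suitable $\pi$ with $\pi^2=-\ell$ and $\pi\omega=\bar\omega\pi$, we have
\[ \End(\bar E_0)=\Bigl\{\tfrac1{\sqrt{-3}}(\alpha+\beta\pi):\ \alpha,\beta\in\Z[\omega],\ \alpha\equiv\beta \bmod\sqrt{-3}\Bigr\}. \]
The displayed element has degree $(N\alpha+\ell N\beta)/3$. If this equals $c$ and $\beta\ne0$, then $\beta$ is a unit and $N\alpha=3c-\ell$. There are $18\rho(3c-\ell)$ such elements, and they have $3\rho(3c-\ell)$ distinct kernels.

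If a root $j(E_0/C)$ of $P_c$ reduces to $0$, then $C$ is one of these kernels. Conversely, since $\beta$ is a unit, none of these kernels contains the kernel of a non-unit of $\Z[\omega]$, so each gives a quotient of conductor exactly $c$. Thus exactly $\rho(3c-\ell)$ roots of $P_c$ reduce to $0$.

The endomorphism ring of $E_0$ modulo $\ell^2$ is $\Z[\omega]+\ell\End(\bar E_0)$ by \cite{Gro}. It contains none of our elements, so by \eqref{eq:GZ} each of these roots has valuation $3$.
\end{proof}

We also need the values in Table \ref{tab:values}. They can be checked from the class polynomials, for example with \texttt{polclass} in PARI/GP.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|r|c|l|l|}
\hline
$\Delta$ & $h(\Delta)$ & $|H_\Delta(0)|$ & Primes $>3$ dividing $H_\Delta(1728)$\\
\hline
$-12$ & 1 & $2^4\,3^3\,5^3$ & $11$\\
$-27$ & 1 & $2^{15}\,3^1\,5^3$ & $11,23$\\
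$-48$ & 2 & $2^4\,3^9\,5^6\,11^3$ & $11,23,47$\\
$-75$ & 2 & $2^{30}\,3^6\,5^1\,11^3$ & $11,59,71$\\
$-16$ & 1 & $2^3\,3^3\,11^3$ & $7$\\
\hline
$-108$ & 3 & $2^{12}\,3^3\,5^9\,11^6\,17^3$ &\\
$-192$ & 4 & $2^4\,3^{12}\,5^{12}\,11^6\,17^6\,23^3$ &\\
$-243$ & 3 & $2^{45}\,3^1\,5^9\,11^3\,23^3$ & (not needed)\\
$-15$ & 2 & $3^6\,5^3\,11^3$ &\\
$-123$ & 2 & $2^{30}\,3^6\,5^6\,23^3$ &\\
\hline
\end{tabular}
\vspace{0.2cm}
\caption{Values of some class polynomials.}\label{tab:values}
\end{table}

\begin{lemma}\label{lem:base}
Let $\psi$ be a homomorphism from $\langle-1,2,3,5,11,17,23\rangle\subset\Q^\times$ to an abelian group, with $\psi(-1)=1$. Let $\kappa$ be an element of that group, and write $R(\Delta)$ for the relation $\psi(H_\Delta(0))=\kappa^{h(\Delta)}$. Assume $R(-12)$, $R(-27)$, $R(-48)$ and $R(-75)$, and put $y=\psi(2^{-20}3^45^{-1})$. Then
\[ \psi(2)=y^{10},\quad\psi(3)=y^{55},\quad\psi(5)=y^{19},\quad\kappa=y^{262}. \]
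Moreover:
\begin{enumerate}
\item $R(-16)$ implies $y^{192}=1$, and $R(-15)$ implies $y^{262}=1$.
\item Given $R(-108)$ and $R(-192)$, the relation $R(-243)$ implies $y^{1025}=1$, and $R(-123)$ implies $y^{570}=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write the group additively and put $[\ell]=\psi(\ell)$. Eliminating $\kappa=4[2]+3[3]+3[5]$ from the other three assumed relations gives
\[ 11[2]=2[3],\qquad 3[11]=4[2]-3[3],\qquad 5[5]=26[2]-3[3]. \]
With $t=[3]-5[2]$ we get $[2]=2t$, $[3]=11t$ and $5[5]=19t$. Since $y=4t-[5]$, it follows that $t=5y$ and $[5]=19y$. Hence $3[11]=-125y$ and $\kappa=262y$.

Now $R(-16)$ reads $70y=262y$, and $R(-15)$ reads $262y=524y$. The relations $R(-108)$ and $R(-192)$ give $3[17]=580y$ and $3[23]=-790y$. Then $R(-243)$ reads $-239y=786y$, and $R(-123)$ reads $-46y=524y$.
\end{proof}

\section{A reciprocity criterion}\label{sec:criterion}

Call a negative discriminant $\Delta$ \textbf{admissible} if $\left(\frac\Delta p\right)=-1$ and, in case $p\equiv1\pmod4$, the prime $2$ is unramified in $\Q(\sqrt\Delta)$. The first part of the following proof follows \cite[\S2]{Yap}. The second part removes a sign at $2$, which would otherwise cost a factor $2$ in Theorem \ref{thm:main}.

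\begin{proposition}\label{prop:ideal}
Let $\Delta$ be admissible with $H_\Delta(j)\ne0$, and let $\fq\nmid p$ be a prime of $k$ at which $j$ is integral. Then $\mu(\fq)^{v_\fq(H_\Delta(j))}=1$.
\end{proposition}

\begin{proof}
We may assume that $\fq$ divides $H_\Delta(j)$. The curve $E$ acquires good reduction $\bar E$ over a totally ramified extension of $k_\fq$. The Frobenius endomorphism $\pi$ of $\bar E$ has eigenvalues $\beta,\beta'\in\F_p^\times$ on $\bar E[p]$, ordered so that $\mu(\fq)=(\beta/\beta')^6$.

If $\bar E$ is ordinary, then $\Q(\pi)=\Q(\sqrt\Delta)$. As $p$ is inert in this field and the characteristic polynomial of $\pi$ has its roots modulo $p$ in $\F_p$, we get $\beta=\beta'$.

If $\bar E$ is supersingular, then $\pi^2/N\fq$ is a root of unity of degree at most $2$. So $\mu(\fq)=1$ unless this root of unity has order $4$. In that case $\mu(\fq)=-1$ and $p\equiv1\pmod4$. Also $(\Tr\pi)^2=2N\fq$, so $\fq\mid2$. It remains to show that $v_\fq(H_\Delta(j))$ is then even.

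Factoring $H_\Delta$ over $k_\fq$ writes this valuation as a sum of terms $f(K/k_\fq)\,v_K(j-\alpha)$. Here $\alpha$ is a root, $K=k_\fq(\alpha)$, and $f$ is the residue degree. Consider a term with $f(K/k_\fq)$ odd, so that $\mu|_{G_K}$ is the unramified quadratic character. Choose $E'/K$ with $j(E')=\alpha$. The group $G_K$ acts on the special fibres of the good models of $E$ and $E'$ over $\overline K$. It therefore permutes the terms of \eqref{eq:GZ}, and it preserves $n(g)$.

Let $K_g$ be the fixed field of the stabiliser of $\pm g$. The isomorphism $E[p]\cong E'[p]$ induced by $g$ is $G_{K_g}$-equivariant up to sign. Over $K_g(\sqrt\Delta)$, Galois acts on $E'[p]$ through $\F_{p^2}^\times$ and preserves a line, so it acts by scalars on both modules. This has two consequences.
\begin{itemize}
\item The character $\lambda^2/\chi_p$ has order at most $2$ on $G_{K_g}$. So $\mu$ is trivial there, and $f(K_g/K)$ is even.
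\item Since $K_g(\sqrt\Delta)/K_g$ is unramified, the inertia group of $K_g$ acts on both modules by $\pm1$. So quadratic twists of $E$ and $E'$ have good reduction over $K_g^{\mathrm{nr}}$, and $e(K_g/K)\,n(g)$ is an integer when $n(g)$ is measured with $v_K$.
\end{itemize}
The orbit of $\pm g$ thus contributes the even integer $f(K_g/K)\,e(K_g/K)\,n(g)$ to $v_K(j-\alpha)$.
\end{proof}

\begin{corollary}\label{cor:criterion}
Let $F$ be a product of integer powers of polynomials $H_\Delta$ with $\Delta$ admissible, such that $F(\infty)=1$. Suppose that none of these polynomials vanishes at $j$, or at any $j_\sigma$ with $a_\sigma\ne6$. Then
\[ \prod_{\sigma:\ a_\sigma\ne6}F(j_\sigma)^{a_\sigma-6}=\prod_{\fp\mid p:\ a_\fp=6}\mu(\fp)^{v_\fp(F(j))}. \]
\end{corollary}

\begin{proof}
At a prime where $j$ is not integral, $F(j)$ is a unit congruent to $1$. Apply \eqref{eq:artin} to $\alpha=F(j)$ and use Proposition \ref{prop:ideal}.
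\end{proof}

\section{Supersingular signatures and the proof of part (a)}\label{sec:a}

Assume the hypotheses of Theorem \ref{thm:main}(a). There is nothing to prove unless $\eps$ has an entry $4$ or $8$. So we may assume that $p\equiv2\pmod3$ and that some $j_\sigma$ is $0$. Put
\[ \psi(x):=x^{-B_\eps}\quad(x\in\F_p^\times),\qquad \kappa:=\psi(H_{-12}(0)),\qquad \tau:=\prod_{\fp\mid p:\ a_\fp=6}\mu(\fp). \]
We must show that $\psi$ is trivial. Note that $\psi(-1)=1$ and that the values of $\psi$ are squares.

\begin{lemma}\label{lem:relation}
Let $\Delta$ be admissible with $p\nmid H_\Delta(0)$, and let $\nu$ be the multiplicity of $1728$ as a root of $H_\Delta$ modulo $p$. Then
\[ \psi(H_\Delta(0))=\kappa^{h(\Delta)}\tau^{\nu} \]
in each of the following cases: $n_6=0$; $\nu=0$; $\Delta=-4$; $\Delta=-3c^2$.
\end{lemma}

\begin{proof}
By hypothesis $j_\sigma=\infty$ whenever $a_\sigma\in\{0,12\}$. So Corollary \ref{cor:criterion} applies to $F=H_\Delta/H_{-12}^{h(\Delta)}$, and its left side is $\psi(F(0))$. Since $p\nmid H_{-12}(1728)$, it suffices to show that $v_\fp(H_\Delta(j))=\nu$ whenever $a_\fp=6$.

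This is clear if $n_6=0$ or $\nu=0$, and for $\Delta=-4$ it is Lemma \ref{lem:1728}. If $\Delta=-3c^2$, then $p\nmid c$, so each root $\alpha$ is the invariant of a curve $E_0/C$ with good reduction over $\Q_p^{\mathrm{nr}}$. Hence $v(\alpha-1728)$ is even. If it is positive, Lemma \ref{lem:1728} gives $v(j-\alpha)=1$.
\end{proof}

\begin{lemma}\label{lem:start}
We have $\psi(2)=\psi(3)=\psi(5)=\kappa=\tau=1$.
\end{lemma}

\begin{proof}
We use Table \ref{tab:values} and the notation of Lemma \ref{lem:base}.

\emph{Case $p\equiv5\pmod{12}$.} Here $n_6=0$ and $\tau=1$. As $p>23$, the relation $R(\Delta)$ holds for every admissible $\Delta$ in the table. This includes all those of the form $-3c^2$, so the order of $y$ divides $1025=5^2\cdot41$. If $5\mid p-1$, then $-15$ is admissible by quadratic reciprocity, and $y^{262}=1$. If $41\mid p-1$, then $-123$ is admissible, and $y^{570}=1$. So the order of $y$ is divisible by neither $5$ nor $41$, and $y=1$.

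\emph{Case $p\equiv11\pmod{12}$.} Suppose first that $p\notin\{47,59,71\}$. Then $\nu=0$ for the first five rows of the table, and so $y^{192}=1$. The group of squares in $\F_p^\times$ has order prime to $6$, so $y=1$.

For $p\in\{47,59,71\}$ we still have $R(-12)$, $R(-27)$ and $R(-16)$. These say that $\psi$ kills $2^{11}/9$ and $250/1331$. For $p=47$ and $59$, the group $\F_p^\times/\pm1$ has prime order, and $2^{11}/9$ equals $3$ and $44$ respectively. For $p=71$ the group has order $35$ and the two elements are $-17$ and $-6$. The first has order $5$ in it, while $6^5\equiv37\not\equiv\pm1$. So $\psi$ is trivial for these three primes.

Finally, Lemma \ref{lem:relation} with $\Delta=-4$ gives $\kappa\tau=\psi(1728)=1$, so $\tau=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Let $2\le c\le(p-2)/3$. By Lemma \ref{lem:norms}(2), $p\nmid P_c(0)$. The last two lemmas therefore give
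\begin{equation}\label{eq:one}
\psi(P_c(0))=1.
\end{equation}
Let $S_c$ consist of $3$, the primes $\ell\le c$, and the primes $\ell\equiv2\pmod3$ with $\ell\le3c-1$. By Lemma \ref{lem:norms}, every prime factor of $P_c(0)$ lies in $S_c$.

We show by induction that $\psi$ is trivial on $S_c$. For $S_2=\{2,3,5\}$ this is Lemma \ref{lem:start}. For $c\ge3$, a prime in $S_c\setminus S_{c-1}$ is either $3c-1$, in which case $c$ is even, or $c$ itself with $c\equiv1\pmod3$, in which case $c$ is odd. So there is at most one such prime $\ell$. By Lemma \ref{lem:norms}, its exponent in $P_c(0)$ is $3$ or $1$. Since $3\nmid p-1$, equation \eqref{eq:one} gives $\psi(\ell)=1$.

Taking $c=(p-2)/3$, we find that the kernel of $\psi$ contains $\pm1,\dots,\pm c$. These are more than half of the elements of $\F_p^\times$. So $\psi$ is trivial, that is, $p-1\mid B_\eps$.

If $\eps\in\{4,6,8\}^d$, then $E$ is potentially supersingular at every prime above $p$ by Proposition \ref{prop:local}, and $\Tr\eps=6d-B_\eps$. This gives the last assertion.
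\end{proof}

\begin{remark}
Part (a) also holds for $p=23$ if $n_6=0$. Indeed, $R(-12)$ and $R(-27)$ are then available, and $2^{11}/9$ generates $\F_{23}^\times/\pm1$. So of the candidates $17,23,29,41$ for the signature $(4,4)$ in \cite[Table 1]{BD}, only $17$ occurs.
\end{remark}

\section{Ordinary primes and the proof of part (b)}\label{sec:b}

Each ordinary invariant $j_\sigma$ introduces an unknown into Corollary \ref{cor:criterion}. We first eliminate $\psi$, and then show that the remaining equations have no solution in characteristic zero. We need a lemma on the series
\[ \Theta(T):=\sum_{n\ge0}\rho(6n+1)T^n=1+2T+2T^2+2T^3+T^4+\cdots. \]

\begin{lemma}\label{lem:theta}
For every $B$ there is an $N$ with the following property. Let $W\in\Q[[T]]$ have nonzero constant term, and suppose that its coefficients vanish on some residue class modulo $5$. Then $\Theta W$ has more than $B$ nonzero coefficients in degrees at most $N$.
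\end{lemma}

\begin{proof}
We first claim that, for a nonzero polynomial $Q=\sum Q_nT^n$, the series $Q/\Theta$ has a nonzero coefficient in every class $a$ modulo $5$. Let $U_b$ be the part of $1/\Theta$ supported on the class $b$. No $U_b$ is zero, since
\[ 1/\Theta=1-2T+2T^2-2T^3+3T^4+\cdots. \]
The part of $Q/\Theta$ supported on the class $a$ is $\sum_nQ_nU_{a-n}T^n$.

Put $T=e^{12\pi iz}$. Then $f(z)=e^{2\pi iz}\Theta(T)$ is a modular form of weight one, and $e^{-2\pi iz}U_b(T)$ is a linear combination of the functions $1/f(z+m/5)$ with $m\in\Z$. So the ratios $U_b/U_0$ are meromorphic functions invariant under a congruence subgroup $\Gamma$. A relation $\sum_nQ_nU_{a-n}T^n=0$ would force $T$ to take finitely many values on a general $\Gamma$-orbit. But $|T|$ takes infinitely many. This proves the claim.

The polynomials of degree at most $n$ form a finite-dimensional space. Hence there is an $n'>n$ such that, for every nonzero $Q$ of degree at most $n$, the series $Q/\Theta$ has a nonzero coefficient of degree at most $n'$ in every class. Take for $Q$ the truncation of $\Theta W$ at degree $n$. If $\Theta W$ had no nonzero coefficient in degrees $n+1,\dots,n'$, we would have $W\equiv Q/\Theta\pmod{T^{n'+1}}$, contrary to the hypothesis on $W$. Starting from $n=0$ and iterating $B$ times gives $N$.
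\end{proof}

Let $\mathcal G$ be the group of rational functions generated by the $P_c$ with $c\ge2$. Let $\mathcal F$ be the subgroup of those $F$ with $F(0)=F(\infty)=1$.

\begin{proposition}\label{prop:char0}
Let $r\ge1$, and let $\xi_1,\dots,\xi_r\in\overline\Q$ be such that $P_c(\xi_i)\ne0$ for all $i$ and all $c\ge1$. Then there is an $F\in\mathcal F$ for which $\prod_iF(\xi_i)$ is not a root of unity.
\end{proposition}

\begin{proof}
Suppose not. Let $N\ge5$ be as in Lemma \ref{lem:theta} for $B=256r$.

\emph{Step 1: choice of a place.} By \cite[Theorem 1.1]{Cha}, any two elliptic curves over a number field have geometrically isogenous reductions at infinitely many places. So there is a finite place $v$ of $\overline\Q$, of residue characteristic $q>3$, with these properties:
\begin{itemize}
\item $P_c(\xi_i)$ is a unit at $v$ for all $i$ and all $1\le c\le2N$;
\item if $\bar E_i/\overline\F_q$ has invariant $\bar\xi_i$ and $M_i:=\Hom(\bar E_0,\bar E_i)$, then $M_1\ne0$.
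\end{itemize}
Put $v_c:=\sum_iv(P_c(\xi_i))$. All terms are nonnegative, so $v_c\ne0$ if and only if $P_c(\bar\xi_i)=0$ for some $i$. We record two facts.
\begin{enumerate}
\item[(A)] If $0\ne\phi\in M_i$, then $P_c(\bar\xi_i)=0$ for some $c\mid\deg\phi$. If $\deg\phi$ is even and $\phi\notin2M_i$, then $c$ can be taken even.
\item[(B)] If $P_c(\bar\xi_i)=0$, then $M_i\setminus2M_i$ contains an element of degree $c$.
\end{enumerate}
For (A), divide $\phi$ by an integer to make it primitive, say of degree $n$. Then $\bar\xi_i$ is a root of the modular polynomial $\Phi_n(0,X)$. This is a product of polynomials $P_c$ with $c\mid n$, and $n/c$ is odd because $2$ is inert in $\Z[\omega]$. For (B), reduce a cyclic isogeny $E_0\to E_0/C$ of degree $c$, and recall that $q$ is odd.

By (A), every nonzero element of every $M_i$ has degree greater than $2N$.

\emph{Step 2: a formula for $v_c$.} The homomorphism $\mathcal G\to\Q$ given by $P_c\mapsto v_c$ kills $\mathcal F$, which is the kernel of $F\mapsto(\deg F,F(0))\in\Z\times\Q^\times$. As $\Q$ is divisible, there are rational numbers $\kappa$ and $w_\ell$ such that
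\[ v_c=-\kappa\deg P_c+\sum_{\ell\text{ prime}}w_\ell\,v_\ell(P_c(0))\qquad(c\ge2). \]
Since $v_c=0$ for $c\le9$, Lemma \ref{lem:base} applied to the torsion-free group $\Q$ gives $\kappa=w_2=w_3=w_5=0$.

By (A), some $v_c$ is nonzero. Such a $c$ is not a power of $q$, because the roots of $P_{q^m}$ reduce to $0$. Moreover $P_{cq}$ and $P_c$ have the same roots modulo $q$, so $v_{cq}\ne0$. As $cq$ is not a prime power, Lemma \ref{lem:norms}(1) shows that $w_\ell\ne0$ for some $\ell\equiv2\pmod3$.

Let $\ell_0$ be the least such prime, and put $c_0=(\ell_0+1)/3$, which is even. Put $w_m=0$ for composite $m$, and
\[ W:=\sum_{n\ge0}w_{\ell_0+6n}T^n. \]
Lemma \ref{lem:norms} now shows that $v_c=0$ for all even $c<c_0$. It also shows that, as long as $c_0+2n<\ell_0$, the number $v_{c_0+2n}$ is the coefficient of $T^n$ in $3\Theta W$. In particular $v_{c_0}\ne0$. So $c_0>2N$, and the formula applies for all $n\le N$.

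The coefficients of $W$ vanish when $5\mid\ell_0+6n$. By Lemma \ref{lem:theta}, we conclude that $v_c\ne0$ for more than $256r$ even values of $c$ in $[c_0,c_0+2N]$.

\emph{Step 3: contradiction.} By (B), some $M_i\setminus2M_i$ contains more than $256$ elements with even degrees in $[c_0,c_0+2N]$. As $M_i$ has rank at most $4$, two of them, say $\phi\ne\phi'$, are congruent modulo $4M_i$. Then $\eta=(\phi+\phi')/2$ is congruent to $\phi$ modulo $2M_i$, so it has even degree and does not lie in $2M_i$. By the parallelogram law,
\[ \deg\eta=\frac{\deg\phi+\deg\phi'}2-\deg\frac{\phi-\phi'}2<(c_0+2N)-2N=c_0. \]
Now (A) gives an even $c<c_0$ with $v_c\ne0$, contradicting Step 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Fix $s$ with $1\le s\le r$. Write each $F\in\mathcal F$ as $F_+/F_-$, where $F_+$ and $F_-$ are coprime products of the $P_c$, and put
\[ G_F:=\prod_{i=1}^sF_+(X_i)^6-\prod_{i=1}^sF_-(X_i)^6\in\Z[X_1,\dots,X_s]. \]
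Let $Y$ be the common zero locus of the $G_F$ over $\overline\Q$. By Proposition \ref{prop:char0}, every point of $Y(\overline\Q)$ lies on a hypersurface $P_c(X_i)=0$. By Noether normalisation, $Y$ has a Zariski dense set of points of bounded degree over $\Q$. The $P_c$ are irreducible and their degrees tend to infinity, so $Y$ lies in finitely many of these hypersurfaces.

The Nullstellensatz therefore gives an identity
\begin{equation}\label{eq:null}
D\prod_{i=1}^s\prod_{c=1}^{L}P_c(X_i)^m=\sum_FA_FG_F
\end{equation}
with positive integers $D,L,m$ and $A_F\in\Z[X_1,\dots,X_s]$. Enlarging $L$, we may assume that the finitely many $F$ occurring involve only $P_2,\dots,P_L$. Such an identity can be found by enumeration. Let $C(r)\ge23$ exceed every prime factor of
\[ D\prod_{c=2}^{L}c\,P_c(0)\,P_c(1728) \]
for each $s\le r$.

Now let $E$ be as in the statement, with $p>C(r)$. As before we may assume that $p\equiv2\pmod3$. Suppose that exactly $s\ge1$ of the $j_\sigma$ are ordinary invariants. Then $s\le r$, and the corresponding entries $a_\sigma$ are all $0$ or all $12$.

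Apply Corollary \ref{cor:criterion} to each $F$ in \eqref{eq:null}. Its right side is $1$ by the choice of $C(r)$, and $F(0)=F(\infty)=1$. So each $G_F$ vanishes at the tuple of ordinary $j_\sigma$. The left side of \eqref{eq:null} does not vanish there, because $p\nmid D$ and all roots of the $P_c$ modulo $p$ are supersingular. This contradiction shows that no $j_\sigma$ is ordinary, and part (a) applies.
\end{proof}

\begin{remark}
The proof allows any number of potentially multiplicative primes above $p$, with either entry. It needs only that at most $r$ of the $j_\sigma$ are ordinary and that their entries agree.
\end{remark}

\section{Which signatures remain}\label{sec:remain}

Of the $3^d$ supersingular signatures, those with $n_4=n_8$ are counted by the central trinomial coefficient, which is $O(3^d/\sqrt d)$. So Theorem \ref{thm:main}(a) bounds $p$ for a proportion of them tending to $1$. The unconditional bounds of \cite{BD} apply to a proportion tending to $2/3$.

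We have not answered Question \ref{q:linear} in general, and the signatures treated here are a vanishing proportion of all $5^d$. There are three obstacles.
\begin{enumerate}
\item When $n_4=n_8$, as for signatures of trace $0$ or $12d$, the divisibility $p-1\mid B_\eps$ gives no information.
\item We have no useful estimate for the growth of $C(r)$. Part (b) therefore improves on earlier bounds only when $d$ is large compared with $r$.
\item If ordinary primes occur with both entries $0$ and $12$, the terms of $v_c$ in Proposition \ref{prop:char0} have both signs and may cancel.
\end{enumerate}

\end{document}
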